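# A short proof of the Sarria–Saxton theorem for the generalized inviscid Proudman–Johnson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarria and Saxton showed that, depending on a parameter λ, periodic solutions of the generalized inviscid Proudman–Johnson equation exist globally, blow up everywhere, or blow up only at finitely many points. Their proof computes the asymptotics of singular integrals using hypergeometric functions. We give a short, self-contained proof that uses no special functions and computes no blow-up rate. The threshold λ = 1 comes from Minkowski's inequality, and the threshold λ = −2 from monotone convergence.

## 1. The theorem

On $\mathbb T=\mathbb R/\mathbb Z$, consider
$$
u_{xt}+uu_{xx}-\lambda u_x^2=I(t),\qquad I(t)=-(\lambda+1)\int u_x^2\,dx,\qquad u(\cdot,0)=u_0. \tag{1}
$$
Integrals without limits are over $\mathbb T$. Throughout, $u_0\in C^\infty(\mathbb T)$ is nonzero and has mean zero. The equation is invariant under the change of frame $u\mapsto u(x-h(t),t)+\dot h(t)$, and we fix the frame by requiring $\int u\,dx=0$.

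Let $\gamma$ be the flow, $\dot\gamma=u(\gamma,t)$ with $\gamma(\alpha,0)=\alpha$. Put $M(t)=\max_x u_x$ and $m(t)=\min_x u_x$. For $\lambda\neq0$ define
$$
g=\max(\lambda u_0')-\lambda u_0'\ge0,\qquad Z=\{g=0\}.
$$
Thus $Z$ is the set where $u_0'$ is greatest if $\lambda>0$, and least if $\lambda<0$. We call $u_0$ *nondegenerate* if $u_0'''\neq0$ at every point of $Z$. In that case $Z$ is finite. If $u_0'$ is a Morse function, then $u_0$ is nondegenerate for every $\lambda\ne0$.

**Theorem 1.** *If $\lambda\ge1$ or $-2<\lambda<-1$, assume that $u_0$ is nondegenerate. Problem (1) has a unique maximal smooth solution, defined on an interval $[0,T)$, and the following hold as $t\uparrow T$.*

1. *If $0\le\lambda\le1$, then $T=\infty$. For $0<\lambda<1$, $u\to0$ in $C^1$. For $\lambda=1$, $u$ converges in $C^1$ to a nonzero steady state.*
2. *If $\lambda>1$ or $\lambda\le-2$, then $T<\infty$, $M\to+\infty$, $m\to-\infty$, and $|u_x(\gamma(\alpha,t),t)|\to\infty$ for every $\alpha$.*
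3. *If $-2<\lambda<0$, then $T<\infty$ and $m\to-\infty$. The maximum $M$ has a finite limit, and so does $u_x(\gamma(\alpha,t),t)$ for every $\alpha\notin Z$.*

This contains the main theorem of Sarria and Saxton [8, Theorem 2.6]. They state that there exist data with these behaviours, and their proof treats nondegenerate data, and arbitrary smooth data when $-1\le\lambda\le0$.

### Earlier work

Local well-posedness, global existence for $0\le\lambda<1$, and blow-up criteria for negative $\lambda$ are in Okamoto–Zhu [6] and Okamoto [5].

To my knowledge, the only proofs of the full classification are those in [8] and in its extension [9] to extrema of other power-law orders. They express $u_x\circ\gamma$ through two singular integrals and determine the asymptotics of both. This uses Beta integrals, contiguous relations and the analytic continuation of ${}_2F_1$. For $1<\lambda<2$, the exact leading constants are used to rule out a cancellation. The proof in [8] distinguishes eight cases with $\lambda\ne0$:
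$$
(-\infty,-2),\quad\{-2\},\quad(-2,-1),\quad[-1,0),\quad(0,1],\quad(1,2),\quad\{2\},\quad(2,\infty).
$$

Kogelbauer [4] rederived the solution formula from Liouville's equation and obtained criteria for the lifespan to be finite or infinite. A geometric interpretation of the solutions is given in [1], and self-similar blow-up is studied in [3]. For $\lambda=1$, Sarria [7] studied the role of the boundary conditions, and Collot, Prange and Tan [2] proved the asymptotic stability of the sinusoidal steady state on an interval.

### What is new

Lemma 2 below is the Jacobian formula of [8] after a Möbius change of the time variable, a freedom noted in [4]. We derive it directly by comparing each particle with an extremal one. The same comparison is used in [2] to show that maxima are transported.

The simplification is that two observations replace the asymptotic analysis of the blow-up.

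* The lifespan is a power of an $L^{2\lambda}$ norm, so Minkowski's inequality gives $T<\infty$ for all $\lambda>1$ in one line.
* Since $I$ has a fixed sign, $u_x$ has a limit, possibly infinite, along each trajectory at a finite blow-up time. This leads to one criterion for all $\lambda$ and all smooth data: a finite-time blow-up occurs everywhere if and only if $\int g^{-1-1/\lambda}=\infty$.

The values $\lambda=\pm2$ and $\lambda=-1$ need no separate treatment, and no result about (1) is quoted, not even local existence.

The proof also gives more than [8]. For $\lambda\le-2$ and $0<\lambda<1$ it needs no hypothesis on the extrema. For $\lambda=1$, where [8] proves convergence of $u_x$ along each trajectory, it gives uniform convergence to an explicit steady state.

## 2. Reduction to a scalar ODE

Let $\lambda\ne0$, and write
$$
\rho=\gamma_\alpha,\qquad w=\lambda\,u_x\circ\gamma,\qquad F(\tau)=\int(1+\tau g)^{-1/\lambda}\,d\alpha\quad(\tau\ge0).
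$$
For any smooth solution,
$$
\dot w=w^2+\lambda I,\qquad \rho^\lambda=\exp\int_0^t w\,dt',\qquad \int\rho\,d\alpha=1. \tag{2}
$$
Fix $a\in Z$ and put $W(t)=w(a,t)$.

**Lemma 2.** *Problem (1) has a unique maximal smooth solution, with lifespan $T=\int_0^\infty F(\tau)^{2\lambda}\,d\tau$. Let $\tau(t)$ solve $\dot\tau=F(\tau)^{-2\lambda}$ with $\tau(0)=0$, so that $\tau\uparrow\infty$ as $t\uparrow T$. Then*
$$
w=W-\frac{\dot\tau\,g}{1+\tau g},\qquad \rho=\frac{(1+\tau g)^{-1/\lambda}}{F(\tau)}. \tag{3}
$$

*Proof.* Given a smooth solution, define $\tau=\int_0^t\rho(a,t')^{2\lambda}\,dt'$, so that $\ddot\tau=2W\dot\tau$. The nonlocal term cancels in the equation for the gap $D=W-w$:
$$
\dot D=2WD-D^2,\qquad D|_{t=0}=g. \tag{4}
$$
By substitution, the solution of (4) is $D=\dot\tau g/(1+\tau g)$. Integrating in time gives $(\rho(a,t)/\rho)^\lambda=1+\tau g$, and $\int\rho=1$ then gives $\rho(a,t)=1/F(\tau)$. This proves (3) and the ODE for $\tau$.

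In particular $t=\int_0^{\tau(t)}F^{2\lambda}<T$ as long as the solution is smooth. Moreover $\rho$ determines $u$, through
$$
\gamma=h(t)+\int_0^\alpha\rho\,d\alpha',\qquad h(0)=0,\qquad \int\dot\gamma\,\rho\,d\alpha=0,\qquad u=\dot\gamma\circ\gamma^{-1}. \tag{5}
$$
The third condition says that $\int u\,dx=0$, and it fixes $\dot h$. This proves uniqueness.

Conversely, on $[0,T)$ define $\tau$ by its ODE, $\rho$ by (3), and $u$ by (5). Then $u$ is smooth and periodic, with mean zero. Since $\rho^\lambda=\dot\tau^{1/2}/(1+\tau g)$, we have $w=W-D$ with $W=\ddot\tau/(2\dot\tau)$ and $D=\dot\tau g/(1+\tau g)$. So (4) holds, and hence $\dot w-w^2=\dot W-W^2$. The left side of (1) is therefore independent of $x$, and integrating it over $\mathbb T$ shows that it equals $I(t)$.

Finally, $D|_{t=0}=g$ shows that $u_x(\cdot,0)-u_0'$ is constant. Periodicity and the zero means give $u(\cdot,0)=u_0$. ∎

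**The case $\lambda=0$.** Here $\partial_t(u_x\circ\gamma)=I(t)$, which forces $\rho=e^{tu_0'}/\int e^{tu_0'}$. This is smooth and positive for all $t$, and (5) turns it into a solution as above. So $T=\infty$. From now on $\lambda\ne0$.

**A second form of (3).** For $t>0$ put
$$
s=\frac1\tau,\qquad \kappa=sF(\tau)^{-\lambda}=\Big(\int(s+g)^{-1/\lambda}\Big)^{-\lambda}.
$$
Then $\dot s=-\kappa^2$. Rewriting $\rho$ and taking $w=\partial_t\log\rho^\lambda$ gives
$$
\rho^\lambda=\frac{\kappa}{s+g},\qquad w=\frac{\kappa^2}{s+g}-\kappa^{2+1/\lambda}\int(s+g)^{-1-1/\lambda}. \tag{6}
$$
As $t\uparrow T$ we have $s\downarrow0$. So $\kappa$, which is a power mean of $s+g$, decreases to a limit $\kappa_0\ge0$. If $\lambda<0$, then $\kappa_0=(\int g^{1/|\lambda|})^{|\lambda|}>0$.

**The data.** Taylor's formula gives $g(\alpha)\le C|\alpha-a|^2$. For nondegenerate data it also gives $g\ge c\operatorname{dist}(\cdot,Z)^2$. Here and below, $c$ and $C$ are positive constants depending only on $u_0$ and $\lambda$. Therefore
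$$
\int g^{-b}=\infty\ \text{ if } b\ge\tfrac12;\qquad \int g^{-b}<\infty\ \text{ if } b<\tfrac12\text{ and }u_0\text{ is nondegenerate}. \tag{7}
$$
For $b\le0$ the integral is finite for all data, with the convention $g^0=1$.

## 3. The lifespan

**If $\lambda<0$,** then $s>0$ and $\dot s\le-\kappa_0^2<0$, so $T<\infty$.

**If $\lambda>1$,** Minkowski's integral inequality gives
$$
T^{\frac1{2\lambda}}=\|F\|_{L^{2\lambda}(0,\infty)}\le\int\Big(\int_0^\infty\frac{d\tau}{(1+\tau g)^2}\Big)^{\frac1{2\lambda}}d\alpha=\int g^{-\frac1{2\lambda}}.
$$
By (7), this is finite for nondegenerate data.

**If $0<\lambda\le1$,** restrict the integral defining $F$ to $0\le\alpha-a\le(1+\tau)^{-1/2}$, where $\tau g\le C$. This gives $F\ge c(1+\tau)^{-1/2}$. Hence $\dot\tau\le C(1+\tau)^\lambda$, and $T=\infty$.

Since $u$ and $u_x$ each vanish somewhere, (3) also gives
$$
\lambda\|u\|_\infty\le\lambda\|u_x\|_\infty\le\max w-\min w\le\dot\tau/\tau. \tag{8}
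$$
The right side tends to $0$ when $0<\lambda<1$.

## 4. The shape of the blow-up

**Proposition 3.** *Let $u_0$ be arbitrary and suppose $T<\infty$. As $t\uparrow T$, $w\to+\infty$ on $Z$. At every $\alpha\notin Z$, $w$ tends to $-\infty$ if $\int g^{-1-1/\lambda}=\infty$, and to a finite limit otherwise.*

*Proof.* The term $\lambda I=-\lambda(\lambda+1)\int u_x^2$ in (2) never changes sign. If it is nonnegative, $w$ is nondecreasing in $t$. If it is nonpositive, then $\dot w\le w^2$, so $t-\arctan w$ is nondecreasing. In either case, $w(\alpha,t)$ has a limit in $[-\infty,+\infty]$ for each $\alpha$.

Since $\rho^\lambda=\exp\int_0^tw$ and $T<\infty$, this limit is $+\infty$ if $\rho(\alpha,\cdot)^\lambda$ is unbounded, and $-\infty$ if $\rho(\alpha,t)^\lambda\to0$.

On $Z$ we have $\rho^{2\lambda}=\dot\tau$. This is unbounded, because $\tau\to\infty$ in finite time. So $w\to+\infty$ on $Z$.

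Now let $\alpha\notin Z$. If $\kappa_0>0$, monotone convergence in (6) gives
$$
w(\alpha,t)\longrightarrow\frac{\kappa_0^2}{g(\alpha)}-\kappa_0^{2+1/\lambda}\int g^{-1-1/\lambda},
$$
which proves the claim. If $\kappa_0=0$, then $\rho(\alpha,t)^\lambda\to0$ by (6), so $w\to-\infty$. This case occurs only for $\lambda>0$, and then $\int g^{-1-1/\lambda}=\infty$ by (7). ∎

*Proof of parts 2 and 3 of Theorem 1.* Section 3 gives $T<\infty$. Observe that
$$
1+\frac1\lambda\ge\frac12\quad\Longleftrightarrow\quad\lambda>0\ \text{ or }\ \lambda\le-2.
$$
By (7) and the sentence following it, $\int g^{-1-1/\lambda}$ is infinite in part 2 and finite in part 3. Proposition 3 now gives the assertions along trajectories.

By (3), at every time $w$ is greatest on $Z$ and least at the maximum points of $g$, which lie outside $Z$. So $M$ and $m$ are attained along two fixed trajectories, and the assertions about them follow from $u_x\circ\gamma=w/\lambda$. ∎

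## 5. The limit for λ = 1

Let $\lambda=1$ and let $u_0$ be nondegenerate. List the points of $Z$ in cyclic order as $a_1,\dots,a_n$, and put
$$
k_i=\sqrt{g''(a_i)/2},\qquad L=\sum_i\frac{\pi}{k_i},\qquad A=\frac1{2L^2}.
$$
Cut $\mathbb T$ halfway between consecutive points of $Z$, obtaining arcs $Q_i\ni a_i$. On $Q_i$, with $y=\alpha-a_i$,
$$
g=k_i^2y^2+O(|y|^3),\qquad g\ge cy^2. \tag{9}
$$

### Convergence along trajectories

Substitute $y=\sqrt s\,z$ on each arc. By (9) and dominated convergence,
$$
s^{j-1/2}\int(s+g)^{-j}\longrightarrow\sum_i\int_{\mathbb R}\frac{dz}{(1+k_i^2z^2)^j}=\frac Lj\qquad(j=1,2).
$$
Thus $\kappa\sim\sqrt s/L$, and (6) shows that $u_x\circ\gamma\to A$ on $Z$ and $u_x\circ\gamma\to-A$ off $Z$.

This is the convergence established in [8], so the theorem in the sense of that paper is now proved. It remains to prove the stronger convergence stated in Theorem 1.

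### Uniform convergence

Tile $\mathbb T$ by consecutive arcs of lengths $\ell_i=\pi/(k_iL)$, with midpoints $x_1=0,x_2,\dots,x_n$. On the $i$-th arc set
$$
U(x)=\frac{A\ell_i}{2\pi}\sin\frac{2\pi(x-x_i)}{\ell_i}.
$$
At each junction $U=U''=0$ and $U'=-A$, so $U\in C^2(\mathbb T)$. It has mean zero and satisfies $UU''-U'^2=-A^2=-2\int U'^2$. Hence $U$ is a nonzero steady state.

For large $\tau$ put $\delta=\tau^{-1/2}\log\tau$, and on $Q_i$ put $\theta=\arctan(k_i\sqrt\tau\,y)$. By (9),
$$
\Big|\frac1{1+\tau g}-\frac1{1+\tau k_i^2y^2}\Big|\le\frac{C|y|}{1+\tau y^2}.
$$
The right side is $O(\tau^{-1/2})$, and its integral over $Q_i$ is $O(\tau^{-1}\log\tau)$. So, uniformly on $Q_i$,
$$
\frac1{1+\tau g}=\cos^2\theta+O(\delta),\qquad \sqrt\tau\int_{a_i}^{\alpha}\frac{d\alpha'}{1+\tau g}=\frac\theta{k_i}+O(\delta).
$$
At the ends of $Q_i$ we have $\theta=\pm\pi/2+O(\delta)$. Summing over the arcs gives $\sqrt\tau F=L+O(\delta)$. Therefore $\dot\tau/\tau=2A+O(\delta)$, and $\delta$ decays exponentially in $t$.

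Let $X(t)=\gamma(a_1,t)$. Inserting these estimates in (3) gives, on $Q_i$,
$$
\gamma=X+x_i+\frac{\ell_i\theta}{\pi}+O(\delta),\qquad w=B(t)+A\cos2\theta+O(\delta),
$$
where $B=W-A$ depends only on $t$. Now $U'(x_i+\ell_i\theta/\pi)=A\cos2\theta$ and $U'$ is Lipschitz, so
$$
u_x(x,t)=U'(x-X)+B+O(\delta)
$$
uniformly in $x$. Averaging in $x$ gives $B=O(\delta)$. As $u$ and $U$ have mean zero,
$$
\|u(\cdot,t)-U(\cdot-X(t))\|_{C^1}=O(\delta).
$$
Finally, $U(0)=0$ gives $\dot X=u(X,t)=O(\delta)$, which is integrable in time. So $X$ has a limit $X_\infty$, and $u\to U(\cdot-X_\infty)$ in $C^1$. This completes the proof of Theorem 1. ∎

## 6. Two remarks

**Nondegeneracy cannot simply be dropped.** Suppose $Z$ contains an interval. For $\lambda\ge1$ we have $F\ge|Z|>0$, so $\dot\tau$ is bounded. Then $T=\infty$, and $u\to0$ by (8), which holds for every $\lambda>0$. For $-2<\lambda<-1$ we have $\int g^{-1-1/\lambda}=\infty$, so the blow-up occurs everywhere. Thus Theorem 1 restricts the data exactly for those $\lambda$ where some restriction is necessary.

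**The Jacobian.** For nondegenerate data, [8, Corollary 2.9] also follows at once. On $Z$, $\rho=1/F$ tends to $\infty$ if $\lambda>0$ and to $0$ if $\lambda<0$. Off $Z$, (6) gives $\rho\to(\kappa_0/g)^{1/\lambda}$, and by (7), $\kappa_0=0$ exactly when $0<\lambda\le2$.
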